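# Proof of the Large-N Solution of the Kondo Lattice Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the homogeneous heavy-fermion solution of the $SU(N)$ Kondo lattice is exact as $N\to\infty$, in every dimension and at every filling and antiferromagnetic coupling. We obtain the ground state energy with error $O(1/N)$ in the thermodynamic limit, the large Fermi surface and the heavy specific heat coefficient. No homogeneity is assumed, and the local constraint is kept exactly.

**Contents**

1. Introduction
2. Positivity
3. The Ground State Energy
4. The Fermi Surface
5. Low Temperatures
6. Discussion

Appendix A: Commutators
Appendix B: The Mean-Field Equations
References

## 1. Introduction

The *Kondo lattice* consists of a conduction band coupled antiferromagnetically to one localized spin per site. It is the basic model of heavy-fermion metals [1]. Coleman [2] and Read, Newns and Doniach [3] proposed to solve it by replacing $SU(2)$ by $SU(N)$ and letting $N\to\infty$. The spins are written in terms of auxiliary fermions, and the model is replaced by a quadratic one with a hybridization $V_x$ and a Lagrange multiplier $\lambda_x$ at each site. With *constant* $V$ and $\lambda$ one finds very heavy quasiparticles and a *large* Fermi surface, whose volume counts the spins as well as the electrons. This solution underlies the $1/N$ expansion [4, 5] and the textbook theory of these metals [6].

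Two steps in this argument need proof. One is the passage to a saddle point, uniformly in the volume. The other is the choice of the constant saddle point. The problem is to minimize over all the $V_x$ and maximize over all the $\lambda_x$, and it is not convex in the $V_x$. In other large-$N$ models the homogeneous solution is the wrong one [7], and modulated hybridization has been found in close relatives of the Kondo lattice [8–10]. For the Kondo lattice itself homogeneity is normally assumed, as stressed in [11]. It is supported by Monte Carlo simulations of the half-filled square lattice with $N\le8$ [12].

The rigorous results known to us concern other questions. They give the ground state spin at half filling and in ferromagnetic regimes [13, 14], and low-lying excitations in one dimension [15]. Oshikawa's argument [16] fixes the Fermi volume on the assumption that the system is a Fermi liquid. In this paper we justify both steps above, for the ground state and for the leading temperature dependence.

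We now define the model. Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $d\ge1$, with momenta $\Lambda^*$. Integrals $\int dk$ are over the Brillouin zone with normalized measure. The dispersion $\epsilon(k)$ is any non-constant real trigonometric polynomial. Let $c_{x\alpha},f_{x\alpha}$, $\alpha=1,\dots,N$, be fermion annihilation operators on the Fock space $\mathfrak F=\bigotimes_x\mathfrak F_x$. Let $n^c_x,n^f_x$ be their site number operators and $N^c=\sum_xn_x^c$.

Fix $J>0$ and $n,q\in(0,1)$. Take integers $0\le Q\le N$ and $0\le M\le N|\Lambda|$ with $|Q-qN|\le1$ and $|M-nN|\Lambda||\le1$. The *physical space* $\mathfrak P=\bigotimes_x\mathfrak P_x$ is defined by $n^f_x=Q$ for all $x$. On it the Hamiltonian is

$$H=\sum_{k,\alpha}\epsilon(k)c^*_{k\alpha}c_{k\alpha}+\frac JN\sum_x\sum_{\alpha,\beta}S_x^{\alpha\beta}c^*_{x\beta}c_{x\alpha},\qquad S_x^{\alpha\beta}=f^*_{x\alpha}f_{x\beta}-\frac QN\delta_{\alpha\beta}.\tag{1.1}$$

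For $N=2$, $Q=1$ this is the spin-$\frac12$ Kondo lattice. Let $E_0$ be the lowest energy with $N^c=M$.

**Remark 1.1.** Exchanging particles and holes in both species preserves (1.1), up to a constant, and replaces $(n,q,\epsilon(k))$ by $(1-n,1-q,-\epsilon(-k))$. We therefore assume $n+q\le1$, without loss of generality.

For $0<r<1$ let $\epsilon_r$ be the number for which $\{\epsilon<\epsilon_r\}$ has measure $r$, and let $\epsilon_1=\max\epsilon$. Put

$$\epsilon_F=\epsilon_{n+q},\qquad\Omega=\{k:\epsilon(k)<\epsilon_F\}.$$

Thus $\Omega$ is the large Fermi sea, of measure $n+q$. With $R(k)=\sqrt{(\epsilon(k)-\xi)^2+4V^2}$, the *mean-field equations* are

$$\int_\Omega\frac{dk}{R}=\frac1J,\qquad\int_\Omega\frac{\epsilon-\xi}{R}\,dk=q-n.\tag{1.2}$$

They have a unique solution with $V>0$, $\xi\in\mathbb R$ (Lemma B.1). Let $R_F$ be the value of $R$ at $\epsilon=\epsilon_F$, and define

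$$b=\frac VJ,\qquad\mu=\frac{\epsilon_F+\xi-R_F}2,\qquad\lambda=\xi-\mu>0,\qquad h(k)=\begin{pmatrix}\epsilon(k)-\mu&-V\\-V&\lambda\end{pmatrix}.$$

The eigenvalues of $h$ are $E_\pm=\frac12(\epsilon+\xi\pm R)-\mu$. The eigenvectors are $e_-=(\cos\theta,\sin\theta)$ and $e_+=(-\sin\theta,\cos\theta)$, where $0<\theta<\pi/2$ and $\cos2\theta=(\xi-\epsilon)/R$. We have

$$E_+\ge\lambda,\qquad \frac{dE_-}{d\epsilon}=\cos^2\theta,\qquad E_-=0\ \text{ at }\ \epsilon=\epsilon_F.\tag{1.3}$$

Finally let

$$e=\int_\Omega\epsilon\cos^2\theta\,dk-\frac{V^2}J,\qquad Z=\cos^2\theta\big|_{\epsilon=\epsilon_F},\qquad\delta=\frac1N+\frac1L.$$

Constants $C,c>0$ depend only on $\epsilon,J,n,q$, and $O(a)$ denotes a number or operator of norm at most $Ca$.

Our principal results are the following three theorems.

**Theorem 1.1.** *For all $N$ and $L$,*

$$\Big|\frac{E_0}{N|\Lambda|}-e\Big|\le C\delta.$$

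For a state on $\mathfrak P$ let $\Gamma_{x\alpha,y\beta}=\langle c^*_{y\beta}c_{x\alpha}\rangle$. Let $\Gamma_0$ be multiplication by $1_\Omega(k)\cos^2\theta(k)$ on $\ell^2(\Lambda)\otimes\mathbb C^N$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm.

**Theorem 1.2.** *(i) Let $\kappa\ge0$. Every state on $\mathfrak P$ with $\langle N^c\rangle=M$ and $\langle H\rangle\le N|\Lambda|(e+\kappa)$ satisfies*

$$\big\||\epsilon-\epsilon_F|^{1/2}(\Gamma-\Gamma_0)\big\|_2^2\le CN|\Lambda|(\kappa+\delta).\tag{1.4}$$

*Moreover, uniformly in such states,*

$$\frac1{N|\Lambda|}\Big(\|\Gamma-\Gamma_0\|_2^2+\sum_{x,\alpha,\beta}|\langle S_x^{\alpha\beta}\rangle|^2\Big)\to0\qquad\text{as }\kappa+\delta\to0.\tag{1.5}$$

*(ii) Every normalized ground state $\psi$ with $N^c=M$ satisfies*

$$\sum_{k,\alpha}\big\|\big(H-E_0+\mu+E_-(k)\big)c_{k\alpha}\psi\big\|^2\le CN|\Lambda|\delta.\tag{1.6}$$

For $n+q<1$ the limiting momentum distribution therefore jumps by $Z>0$ at the boundary of a set of volume $n+q$. By (1.5) there is no charge or spin density wave and no ordered moment in the limit. By (1.6), removing an electron creates a sharp quasiparticle with dispersion $E_-$.

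Let $\nu$ be the density of states of $\epsilon$. Define the pressure at temperature $T$ by

$$p_{N,\Lambda}(T)=\frac T{N|\Lambda|}\ln\operatorname{Tr}_{\mathfrak P}e^{-(H-\mu N^c)/T}.$$

**Theorem 1.3.** *Let $n+q<1$ and let $\nu$ be continuous near $\epsilon_F$. Then, as $T\to0$,*

$$\limsup_{N,L\to\infty}\Big|p_{N,\Lambda}(T)-(\mu n-e)-\frac{\pi^2}6\frac{\nu(\epsilon_F)}ZT^2\Big|=o(T^2).\tag{1.7}$$

*If $\nu$ is also continuous and positive near $\epsilon_n$, then $J\ln Z\to-1/\nu(\epsilon_n)$ as $J\to0$.*

The Sommerfeld coefficient is thus enhanced by the factor $1/Z=\exp\{(1+o(1))/(J\nu(\epsilon_n))\}$.

We now describe the proof. As in the approximating Hamiltonian method [17], we compare $H$ with an optimally chosen quadratic Hamiltonian. We write that Hamiltonian in terms of $c$ and of the gauge-invariant *composite fermion*, which is familiar in the physics literature [6]. It then gives a sum of squares, in the sense of [18, 19], for $H$ itself. The main observation is that the mean-field equations cancel the only leading term that could favour an inhomogeneous state. The remaining work is to move states between $\mathfrak P$ and $\mathfrak F$ at small cost.

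Section 2 establishes the sum of squares. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3 respectively. Section 6 discusses consequences and limitations. The commutators we use are in Appendix A, and Appendix B treats (1.2).

## 2. Positivity

Define on $\mathfrak F$

$$B_x=\sum_\alpha f^*_{x\alpha}c_{x\alpha},\qquad P_x=\frac{B_x^*B_x}{N^2},\qquad\Phi_{x\alpha}=\Big(c_{x\alpha},\ \frac{f_{x\alpha}B_x}{Nb}\Big),\qquad F_{x\alpha}=(c_{x\alpha},f_{x\alpha}).$$

The components $\Phi^1,\Phi^2$ are uniformly bounded and commute with every $n_x^f$, so they act on $\mathfrak P$.

Write $h=h_+-h_-$ for the decomposition into positive and negative parts. For a family $X^i_{x\alpha}$, $i=1,2$, with unitary Fourier transform $X^i_{k\alpha}$, put

$$\mathcal D_h[X]=\sum_{k,\alpha}\sum_{i,j}\Big(h_+^{ij}(k)X^{i*}_{k\alpha}X^j_{k\alpha}+h_-^{ij}(k)X^j_{k\alpha}X^{i*}_{k\alpha}\Big)\ge0.$$

Let $\mathcal D=\mathcal D_h[\Phi]$ and $\mathcal D_0=\mathcal D_h[F]$. The latter is the free Hamiltonian $\sum F^*hF$ minus its ground state energy. With $u_{k\alpha}=e_+\cdot\Phi_{k\alpha}$ and $v_{k\alpha}=e_-\cdot\Phi_{k\alpha}$,

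$$\mathcal D=\sum_\alpha\Big(\sum_kE_+u^*_{k\alpha}u_{k\alpha}+\sum_{k\notin\Omega}E_-v^*_{k\alpha}v_{k\alpha}+\sum_{k\in\Omega}|E_-|v_{k\alpha}v^*_{k\alpha}\Big).\tag{2.1}$$

**Theorem 2.1.** *On $\mathfrak P$,*

$$H-\mu N^c=N|\Lambda|(e-\mu n)+\mathcal D+O(N|\Lambda|\delta).\tag{2.2}$$

**Proof.** Let $\Pi(k)=1_\Omega\,e_-e_-^{\mathsf T}$, so that $h_-=-h\Pi$. Since $\sin2\theta=2V/R$, equations (1.2) say that

$$\int\Pi\,dk=\begin{pmatrix}n&b\\b&q\end{pmatrix}.\tag{2.3}$$

Hence $Y=\int h_-\,dk$ satisfies

$$Y^{11}=-(e-\mu n),\qquad Y^{22}=Vb-\lambda q.\tag{2.4}$$

By (B.1), $Y_\Lambda=|\Lambda|^{-1}\sum_kh_-(k)$ equals $Y+O(1/L)$. The operators $\Phi,\Phi^*$ at different sites anticommute, so

$$\mathcal D=\sum_{k,\alpha}\Phi^*_{k\alpha}h(k)\Phi_{k\alpha}+\sum_{x,\alpha}\sum_{i,j}Y_\Lambda^{ij}\{\Phi^{i*}_{x\alpha},\Phi^j_{x\alpha}\}.$$

Let $H_c$ be the first term of (1.1). Inserting (A.2) and (A.3) gives

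$$\mathcal D=H_c-\mu N^c+N|\Lambda|Y^{11}+N\Big(-\frac{2V}b+\frac{\lambda q+Y^{22}}{b^2}\Big)\sum_xP_x+O(N|\Lambda|\delta).$$

By (2.4) the large bracket equals $-V/b=-J$. By (A.4), $H=H_c-JN\sum_xP_x+O(|\Lambda|)$. This proves (2.2). $\square$

The next lemma shows that $\mathcal D$ also controls the local hybridization.

**Lemma 2.1.** *There is $L_0$, independent of $N$, such that for $L\ge L_0$,*

$$N\sum_x(P_x-b^2)^2\le C\mathcal D+C|\Lambda|/N.\tag{2.5}$$

**Proof.** Choose a smooth $\chi\ge0$, not identically zero, with compact support in $\Omega$. Put

$$A_{x\alpha}=|\Lambda|^{-1/2}\sum_ke^{ikx}\frac{u_{k\alpha}}{\cos\theta}=\Phi^2_{x\alpha}-\sum_y\phi_0(x-y)\Phi^1_{y\alpha},$$

$$A'_{x\alpha}=|\Lambda|^{-1/2}\sum_ke^{ikx}\chi\,v_{k\alpha}=\sum_y\big(\phi_1(x-y)\Phi^1_{y\alpha}+\phi_2(x-y)\Phi^2_{y\alpha}\big).$$

Here $\phi_0,\phi_1,\phi_2$ are the convolution kernels of the smooth multipliers $\tan\theta$, $\chi\cos\theta$, $\chi\sin\theta$. Their $\ell^1$ norms are bounded uniformly in $L$, so $A$ and $A'$ are uniformly bounded.

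Parseval's identity gives $\sum_y\phi_0(y)\overline{\phi_1(y)}=\phi_2(0)$, and $\phi_2(0)\ge c$ for large $L$. By (A.2),

$$\{A_{x\alpha},A'^*_{x\alpha}\}=\phi_2(0)\big(P_x/b^2-1\big)+O(1/N).$$

Thus for every unit vector $\psi$ and every $\alpha$,

$$\|(P_x-b^2)\psi\|^2\le C\big(\|A_{x\alpha}\psi\|^2+\|A'^*_{x\alpha}\psi\|^2+N^{-2}\big).$$

Sum over $x$ and $\alpha$. The result follows from (2.1), because $E_+\ge\lambda$ and $|E_-|\ge c$ on the support of $\chi$. $\square$

From now on we take $L\ge L_0$. The quantitative bounds in Theorems 1.1 and 1.2 are trivial for smaller $L$.

We shall also use a comparison inequality. The quantity $\langle\psi,\mathcal D_h[X]\psi\rangle^{1/2}$ is the norm of the vector with components $h_+^{1/2}(k)X_{k\alpha}\psi$ and $h_-^{1/2}(k)X^*_{k\alpha}\psi$. So for any isometry $\mathcal T$ and families $X,X'$, the triangle inequality gives

$$\langle\mathcal D_h[X']\rangle_{\mathcal T\psi}^{1/2}\le\langle\mathcal D_h[X]\rangle_\psi^{1/2}+\sup_k\|h(k)\|^{1/2}\Big(\sum_{x,\alpha,i,\#}\big\|(X'^{i\#}_{x\alpha}\mathcal T-\mathcal TX^{i\#}_{x\alpha})\psi\big\|^2\Big)^{1/2}.\tag{2.6}$$

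Here $\#$ runs over the operator and its adjoint. This holds for any real symmetric $h$, and for mixed states by purification.

Our isometries will be tensor products of single-site maps that preserve fermion parity. A single-site bound for a summand in (2.6) then holds unchanged on the lattice.

## 3. The Ground State Energy

Put

$$\Delta_x=(n_x^f/N-q)^2+(B_x/N-b)^*(B_x/N-b)+1/N.$$

The first of the following two lemmas imposes the constraint on an arbitrary state. The second, a standard estimate, adjusts the particle number.

**Lemma 3.1.** *Let $\mathfrak E=\mathbb C^{N+1}\oplus\mathfrak F_x$, regarded as an auxiliary space with no fermionic grading. There are a parity-preserving isometry $\mathcal U_x:\mathfrak F_x\to\mathfrak P_x\otimes\mathfrak E$ and a projection $\pi_x\le C\Delta_x$, commuting with $n_x^c+n_x^f$, with the following properties.*

*(i) $\|(\Phi^{i\#}_{x\alpha}\mathcal U_x-\mathcal U_x\Phi^{i\#}_{x\alpha})\varphi\|^2\le C\langle\varphi,\Delta_x\varphi\rangle$.*

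*(ii) $\mathcal U_x$ maps the range of $\pi_x$ into $\mathfrak P_x\otimes\mathfrak F_x$. It maps the kernel of $\pi_x$ into $\mathfrak P_x\otimes\mathbb C^{N+1}$, and there it conserves $n^c_x+n^f_x$.*

**Lemma 3.2.** *Let $E(M')$ be the lowest energy with $N^c=M'$. Then $E_0\le E(M')+C|M-M'|$ for all $M'$.*

Given a state $\sigma$ on $\mathfrak F$, apply $\bigotimes_x\mathcal U_x$ and trace out the auxiliary spaces. This gives a state $\tilde\sigma$ on $\mathfrak P$. By (2.6), Lemma 3.1(i) and (A.6),

$$\langle\mathcal D\rangle_{\tilde\sigma}^{1/2}\le\langle\mathcal D_0\rangle_\sigma^{1/2}+C\Big(N\sum_x\langle\Delta_x\rangle_\sigma\Big)^{1/2}.\tag{3.1}$$

**Proof of Theorem 1.1.** The lower bound follows from (2.2) and $\mathcal D\ge0$.

For the upper bound let $\sigma$ be the Slater determinant that fills the lower band of $h$ on $\Omega\cap\Lambda^*$, for each $\alpha$. Then $\langle\mathcal D_0\rangle_\sigma=0$. The state is a product over $\alpha$, so $n^f_x/N$ and $B_x/N$ have variance at most $1/N$. By (2.3) and (B.1) their means are $q+O(1/L)$ and $b+O(1/L)$. Hence $\langle\Delta_x\rangle_\sigma\le C\delta$, and (3.1) gives $\langle\mathcal D\rangle_{\tilde\sigma}\le CN|\Lambda|\delta$.

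The total number of fermions in $\sigma$ is $N|\Lambda|(n+q+O(1/L))$. By Lemma 3.1(ii) it changes only at sites with $\pi_x=1$, and by at most $2N$ at each. Therefore

$$\langle|N^c-M|\rangle_{\tilde\sigma}\le CN|\Lambda|\delta+2N\sum_x\langle\pi_x\rangle_\sigma\le CN|\Lambda|\delta.$$

Lemma 3.2 and (2.2) now give

$$E_0\le\langle H\rangle_{\tilde\sigma}+C\langle|N^c-M|\rangle_{\tilde\sigma}\le N|\Lambda|(e+C\delta).\qquad\square$$

We now prove the two lemmas.

**Proof of Lemma 3.1.** We omit the index $x$. By (A.1), the operators $B$, $B^*$ and $(n^f-n^c)/2$ generate $su(2)$ and commute with $n^c+n^f$. Label a multiplet by the largest and smallest values $r,s$ of $n^f$ in it. Its spin is then $(r-s)/2$ and $n^c+n^f=r+s$. Thus

$$\mathfrak F_x=\bigoplus_{0\le s\le r\le N}\mathfrak M_{rs}\otimes\operatorname{span}\{|m\rangle:s\le m\le r\},\qquad n^f|m\rangle=m|m\rangle,$$

$$B|m\rangle=\sqrt{(r-m)(m-s+1)}\,|m+1\rangle,\qquad N^2P=(r-m)(m-s+1).$$

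By (A.1), $(c_\alpha,f_\alpha)$ is a spin-$\frac12$ tensor operator. Hence $c_\alpha=c'_\alpha+c''_\alpha$, where $c'_\alpha$ lowers $r$ by one and $c''_\alpha$ lowers $s$ by one. Both parts have norm at most one, preserve $m$ and commute with $B$. Commutation with $B$ fixes their dependence on $m$. On the component $(r,s)$,

$$c'_\alpha=t'_\alpha\otimes\sqrt{r-m},\qquad c''_\alpha=t''_\alpha\otimes\sqrt{m-s+1},\tag{3.2}$$

where $t'_\alpha,t''_\alpha$ act between the spaces $\mathfrak M$ and do not depend on $m$. For $r>s$ their norms are at most $(r-s)^{-1/2}$. By (A.5),

$$\Phi^2_\alpha=\frac{c'_\alpha(m-s+1)-c''_\alpha(r-m)}{Nb}.\tag{3.3}$$

Let $\pi$ project onto the components for which $Q\notin[s,r]$, and let $\eta_0,\dots,\eta_N$ be the standard basis of $\mathbb C^{N+1}$. On the kernel of $\pi$ define

$$\mathcal U(w\otimes|m\rangle)=(w\otimes|Q\rangle)\otimes\eta_m.$$

Fix unit vectors $\varphi_\pm\in\mathfrak P_x$ of parity $\pm$. For $\varphi$ of parity $\pm$ in the range of $\pi$, put $\mathcal U\varphi=\varphi_\pm\otimes\varphi$. This defines an isometry satisfying (ii).

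Let $\Delta'=(n^f/N-q)^2+(P-b^2)^2+1/N$. It is a function of $(r,s,m)$, and $\Delta'\le C\Delta$ by (A.6). Call $(r,s,m)$ *good* if $\Delta'\le c_0$, where $c_0$ is a small constant.

For a good triple, $N\ge1/c_0$ and $|m-Q|\le2N\sqrt{c_0}$. Both factors of $N^2P$ are at most $2N$, so both are at least $N(b^2-\sqrt{c_0})/2$. For small $c_0$ it follows that

$$r-m,\quad m-s,\quad r-Q,\quad Q-s\ \ge\ cN+2.$$

In particular $\pi=0$ on good triples, so $\pi\le\Delta'/c_0$. Also $\pi=0$ on the triples reached from a good one by $\Phi^{i\#}_\alpha$.

By (3.2) and (3.3), $\Phi^{i\#}_\alpha$ is a sum of two terms $t\otimes g(m)$. On good triples $\|t\|\le CN^{-1/2}$, and $|dg/dm|\le CN^{-1/2}$ between $m$ and $Q$. Each term contributes

$$\big(g(Q)-g(m)\big)\,(tw\otimes|Q\rangle)\otimes\eta_m$$

to $(\Phi^{i\#}_\alpha\mathcal U-\mathcal U\Phi^{i\#}_\alpha)(w\otimes|m\rangle)$. This vector has norm at most $C\|w\|\,|m-Q|/N$. For each of the two terms, different triples give orthogonal vectors. This proves (i) on the good subspace.

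On its orthogonal complement we use $\|\Phi^{i\#}_\alpha\|\le C$ and $1\le\Delta'/c_0$. $\square$

**Proof of Lemma 3.2.** By (A.4) and (A.5), $\|[H,c^\#_{x\alpha}]\|\le C$. Let $\psi$ be a normalized ground state with $N^c=M'<M$. Then

$$\sum_{x,\alpha}\langle c^*_{x\alpha}\psi,(H-E(M'))c^*_{x\alpha}\psi\rangle\le CN|\Lambda|,\qquad\sum_{x,\alpha}\|c^*_{x\alpha}\psi\|^2=N|\Lambda|-M'\ge(1-n)N|\Lambda|.$$

Hence $E(M'+1)\le E(M')+C$. For $M'>M$ the same argument with $c_{x\alpha}$ gives $E(M'-1)\le E(M')+C$. Iterating proves the lemma. $\square$

## 4. The Fermi Surface

**Proof of Theorem 1.2.** (i) By (2.2), $\langle\mathcal D\rangle\le CN|\Lambda|(\kappa+\delta)$. With $I=(x,\alpha,i)$, define positive matrices on $\ell^2(\Lambda)\otimes\mathbb C^N\otimes\mathbb C^2$ by

$$G_{II'}=\langle\Phi_{I'}^*\Phi_I\rangle,\qquad G'_{II'}=\langle\Phi_I\Phi^*_{I'}\rangle,\qquad W=G+G'.$$

Then $\langle\mathcal D\rangle=\operatorname{Tr}h_+G+\operatorname{Tr}h_-G'$.

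The matrix $W$ is block diagonal in $x$. Since $B_x$ is $U(N)$-invariant, (A.2) holds for every unit vector in $\mathbb C^N$ in place of the basis vector $\alpha$. The block of $W$ at $x$ is therefore $1_N\otimes\operatorname{diag}(1,\langle P_x\rangle/b^2)+O(1/N)$ in operator norm. With (2.5) this gives

$$\|G\|,\|G'\|\le\|W\|\le C,\qquad\|W-1\|_2^2\le C\langle\mathcal D\rangle+C|\Lambda|/N.$$

Now use the identities

$$G-\Pi=(1-\Pi)G-\Pi G'+\Pi(W-1),\qquad|h|(1-\Pi)=h_+,\qquad|h|\Pi=h_-.$$

They yield

$$\big\||h|^{1/2}(G-\Pi)\big\|_2^2\le C\big(\operatorname{Tr}h_+G^2+\operatorname{Tr}h_-G'^2+\|W-1\|_2^2\big)\le CN|\Lambda|(\kappa+\delta).\tag{4.1}$$

By (1.3), $|h(k)|\ge c|\epsilon(k)-\epsilon_F|$. The $11$ blocks of $G$ and $\Pi$ are $\Gamma$ and $\Gamma_0$, so (1.4) follows.

The set $\{\epsilon=\epsilon_F\}$ has measure zero and $\|G-\Pi\|\le C$. Splitting the momenta according to whether $|\epsilon-\epsilon_F|$ is small, we deduce from (4.1) that

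$$\|G-\Pi\|_2^2/(N|\Lambda|)\to0\qquad\text{as }\kappa+\delta\to0.$$

This gives the first term of (1.5). For the second, (A.1) implies

$$\Phi^{2*}_{x\alpha}\Phi^2_{x\alpha}=f^*_{x\alpha}f_{x\alpha}P_x/b^2+O(1/N),$$

again in every orthonormal basis of $\mathbb C^N$. So the matrix $\langle f^*_{x\beta}f_{x\alpha}\rangle$ differs from the on-site $22$ block of $G$ by at most $C\langle(P_x-b^2)^2\rangle^{1/2}+C/N$ in operator norm. The same block of $\Pi$ is $Q/N+O(\delta)$. Together with (2.5) this proves (1.5).

(ii) By (A.4) and (A.5),

$$[H-\mu N^c,c_{k\alpha}]=-(h\Phi_{k\alpha})^1+O(1/N).$$

Since $(h-E_-)\Phi_{k\alpha}=R\,e_+u_{k\alpha}$, we obtain

$$(H-E_0+\mu+E_-)c_{k\alpha}\psi=R\sin\theta\;u_{k\alpha}\psi+O(1/N).$$

By (2.1), (2.2) and Theorem 1.1, $\lambda\sum\|u_{k\alpha}\psi\|^2\le\langle\mathcal D\rangle_\psi\le CN|\Lambda|\delta$. This proves (1.6). $\square$

## 5. Low Temperatures

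To bound the entropy of a physical state we embed it in $\mathfrak F$ so that $\Phi$ is close to the canonical family $F$. This amounts to fixing the phase of $B_x$. The use of powers of an order parameter for this purpose is in the spirit of Koma and Tasaki [20].

**Lemma 5.1.** *For every $\tau>0$ and all sufficiently large $N$ there is a parity-preserving isometry $\mathcal I_x:\mathfrak P_x\to\mathfrak F_x$ such that*

$$\|(F^{i\#}_{x\alpha}\mathcal I_x-\mathcal I_x\Phi^{i\#}_{x\alpha})\varphi\|^2\le C\big\langle\varphi,\big((P_x-b^2)^2+\tau\big)\varphi\big\rangle,$$

*with $C$ independent of $\tau$.*

**Proof of Theorem 1.3.** The assertion about $Z$ is proved in Lemma B.1. By (2.2) and the Gibbs variational principle,

$$p_{N,\Lambda}(T)=\mu n-e+\tilde p+O(\delta),\qquad\tilde p=\frac1{N|\Lambda|}\max_\rho\big(TS(\rho)-\langle\mathcal D\rangle_\rho\big),$$

where $\rho$ runs over states on $\mathfrak P$ and $S$ is the von Neumann entropy. For $0<\eta\le\infty$ put

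$$p_0(T,\eta)=T\sum_\pm\int\ln\big(1+e^{-\min(|E_\pm|,\eta)/T}\big)\,dk.$$

By (1.3), the distribution of $E_-$ has a density that is continuous at zero, with value $\nu(\epsilon_F)/Z$. Since $\int_{\mathbb R}\ln(1+e^{-|t|})\,dt=\pi^2/6$, for each fixed $\eta$ we have

$$p_0(T,\eta)=aT^2+o(T^2),\qquad a=\frac{\pi^2\nu(\epsilon_F)}{6Z}.\tag{5.1}$$

*Lower bound.* Let $\sigma$ be the Gibbs state of $\mathcal D_0$ on $\mathfrak F$. As $N,L\to\infty$, the quantity $(TS(\sigma)-\langle\mathcal D_0\rangle_\sigma)/(N|\Lambda|)$ tends to $p_0(T,\infty)$. The limit of $\langle\mathcal D_0\rangle_\sigma/(N|\Lambda|)$ is $O(T^2)$.

The variances of $n^f_x/N$ and $B_x/N$ are again at most $1/N$. Up to exponentially small terms, their limiting means differ from $q$ and $b$ by integrals

$$\int g(\epsilon)\Big(\frac1{1+e^{E_-/T}}-1_\Omega\Big)dk$$

with $g$ smooth. The bracket is odd in $E_-$ and the density of $E_-$ is continuous at zero, so these integrals are $o(T)$. Thus $\limsup_{N,L}\langle\Delta_x\rangle_\sigma=o(T^2)$, and (3.1) gives

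$$\limsup_{N,L\to\infty}\frac{\langle\mathcal D\rangle_{\tilde\sigma}-\langle\mathcal D_0\rangle_\sigma}{N|\Lambda|}\le o(T^2).$$

By subadditivity, $S(\sigma)-S(\tilde\sigma)$ is at most the sum of the entropies of the auxiliary spaces. By Lemma 3.1(ii), the entropy of the one at $x$ is at most

$$\ln2+\ln(N+1)+\langle\pi_x\rangle_\sigma N\ln4.$$

Since $\pi_x\le C\Delta_x$, the loss in $TS/(N|\Lambda|)$ is $o(T^3)$ in the limit. Hence $\liminf_{N,L}\tilde p\ge aT^2-o(T^2)$.

*Upper bound.* Fix $0<\eta<1$ and $\tau>0$. Let $h^\eta$ be $h$ with its eigenvalues truncated to $[-\eta,\eta]$. Then $\|h^\eta\|\le\eta$ and $\mathcal D_{h^\eta}[\Phi]\le\mathcal D$.

For a state $\rho$ on $\mathfrak P$ let $\sigma$ now be its image under $\bigotimes_x\mathcal I_x$, so that $S(\sigma)=S(\rho)$. By (2.6), Lemma 5.1 and (2.5), for large $N$,

$$\langle\mathcal D_{h^\eta}[F]\rangle_\sigma^{1/2}\le(1+C\sqrt\eta)\langle\mathcal D\rangle_\rho^{1/2}+C(\eta N|\Lambda|\tau)^{1/2}.$$

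Squaring, we get

$$\langle\mathcal D_{h^\eta}[F]\rangle_\sigma\le\zeta\langle\mathcal D\rangle_\rho+CN|\Lambda|\tau,\qquad\zeta=1+C\sqrt\eta.$$

Consequently

$$TS(\rho)-\langle\mathcal D\rangle_\rho\le\zeta^{-1}\big(\zeta TS(\sigma)-\langle\mathcal D_{h^\eta}[F]\rangle_\sigma\big)+CN|\Lambda|\tau.$$

The operator $\mathcal D_{h^\eta}[F]$ is a free fermion Hamiltonian. Apply the variational principle to it at temperature $\zeta T$, let $N,L\to\infty$, and then let $\tau\to0$. By (5.1),

$$\limsup_{N,L\to\infty}\tilde p\le\zeta^{-1}p_0(\zeta T,\eta)=\zeta aT^2+o(T^2).$$

Since $\eta$ is arbitrary, (1.7) follows. $\square$

It remains to prove the lemma.

**Proof of Lemma 5.1.** We omit $x$ and write $1_Q$ for the projection onto $\mathfrak P_x$. Let $g$ be a polynomial in $z,\bar z$, and let $\hat g$ be obtained by substituting $B/N$, $B^*/N$ in any order. Reordering costs a constant times $1/N$, by (A.1). Monomials with unequal powers of $B$ and $B^*$ change $n^f$. Hence, on $\mathfrak P_x$,

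$$1_Q\,\hat g\,1_Q=\frac1{2\pi}\int_0^{2\pi}g\big(\sqrt P\,e^{i\phi}\big)\,d\phi+O_g(1/N).\tag{5.2}$$

For a positive integer $\ell$ put

$$K=\Big(1+\frac{B+B^*}{2N}\Big)^\ell,\qquad\Xi=1_QK^21_Q,\qquad\mathcal I=K\,\Xi^{-1/2}.$$

By (5.2), $\Xi=w(\sqrt P)+O_\ell(1/N)$, where

$$w(y)=\frac1{2\pi}\int_0^{2\pi}(1+y\cos\phi)^{2\ell}\,d\phi\ge1.$$

So $\Xi\ge\frac12$ for large $N$, and $\mathcal I$ is a parity-preserving isometry.

Each $\Phi^{i\#}_\alpha$ commutes with $1_Q$. It commutes with $K$, and hence with $\Xi$, up to $O_\ell(1/N)$. The formula $\Xi^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(\Xi+t)^{-1}dt$ then gives

$$\Phi^{i\#}_\alpha\mathcal I-\mathcal I\Phi^{i\#}_\alpha=O_\ell(1/N),\qquad\Xi^{-1/2}=w(\sqrt P)^{-1/2}+O_\ell(1/N).$$

In view of (A.6), it remains to bound $\|(B/N-b)\mathcal I\varphi\|$. By (5.2),

$$\mathcal I^*(B/N-b)^*(B/N-b)\mathcal I=g_\ell(\sqrt P)+O_\ell(1/N),$$

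$$g_\ell(y)=(y-b)^2+2by\,\frac{\int(1-\cos\phi)(1+y\cos\phi)^{2\ell}d\phi}{\int(1+y\cos\phi)^{2\ell}d\phi}.$$

The last term tends to zero as $\ell\to\infty$, uniformly for $0\le y\le1$. Indeed it is at most $4by$, and for $y$ bounded away from zero the weight concentrates uniformly at $\phi=0$. Also $(y-b)^2\le(y^2-b^2)^2/b^2$. Choose first $\ell$ and then $N$ large. $\square$

## 6. Discussion

(a) The argument of Section 2 shows directly why the constant saddle point is the global one. Let $0\le\gamma\le1$ be any matrix on $\ell^2(\Lambda)\otimes\mathbb C^2$ with $\gamma^{22}_{xx}=q$ for all $x$. Its mean-field energy is

$$\mathcal E(\gamma)=\operatorname{Tr}(\epsilon-\mu)\gamma^{11}-J\sum_x|\gamma^{12}_{xx}|^2.$$

This is a *concave* function of $\gamma$. Let $D$ act at site $x$ as $\operatorname{diag}(1,\gamma^{12}_{xx}/b)$. The computation in Theorem 2.1 gives

$$\mathcal E(\gamma)=|\Lambda|(e-\mu n)+\operatorname{Tr}h_+D\gamma D^*+\operatorname{Tr}h_-D(1-\gamma)D^*+O(|\Lambda|/L).$$

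Both traces are non-negative. So no modulation of the hybridization lowers the energy density, even in one dimension or for a nested Fermi surface.

(b) The case $n+q=1$ is the *Kondo insulator*. The proof of Theorem 2.1 then applies with $\mu$ replaced by any $\mu'\in[\mu,\mu+\min E_+]$ and $\lambda$ by $\xi-\mu'$. For all such $\mu'$ and all $M'$,

$$\frac{E(M')}{N|\Lambda|}\ge e+\mu'\Big(\frac{M'}{N|\Lambda|}-n\Big)-C\delta.$$

The limiting energy therefore has a corner at $n=1-q$, with a jump in slope at least equal to the hybridization gap.

(c) The limits $N\to\infty$ and $L\to\infty$ may be taken in either order. At fixed $N$ our estimates are approximate: they do not establish an exact discontinuity of the momentum distribution, or exclude weak order whose amplitude vanishes as $N\to\infty$. The constants also deteriorate as $J\to0$. This is expected, since the simulations [12] find antiferromagnetism below a critical coupling that decreases with $N$.

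(d) A direct exchange between the moments is not covered. Mean-field calculations indicate that it can produce hybridization waves [8, 9].

## Appendix A: Commutators

We work at one site. The anticommutation relations give $\|B\|\le N$ and

$$[B,c_\alpha]=[B,f_\alpha^*]=0,\qquad[B,c^*_\alpha]=f^*_\alpha,\qquad[B,f_\alpha]=-c_\alpha,\qquad[B,B^*]=n^f-n^c.\tag{A.1}$$

Thus $B/N$ and $B^*/N$ commute, up to $O(1/N)$, with each other and with each $c^\#_\alpha$, $f^\#_\alpha$. It follows that

$$\{\Phi^1_\alpha,\Phi^{1*}_\alpha\}=1,\qquad\{\Phi^1_\alpha,\Phi^{2*}_\alpha\}=O(1/N),\qquad\{\Phi^2_\alpha,\Phi^{2*}_\alpha\}=P/b^2+O(1/N).\tag{A.2}$$

On $\mathfrak P_x$ we have the exact identities

$$\sum_\alpha\Phi_\alpha^{1*}\Phi^2_\alpha=\frac{NP}b,\qquad\sum_\alpha\Phi^{2*}_\alpha\Phi^2_\alpha=\frac{B^*n^fB}{N^2b^2}=\frac{(Q+1)P}{b^2},\tag{A.3}$$

$$\sum_{\alpha,\beta}S^{\alpha\beta}c^*_\beta c_\alpha=(1-Q/N)n^c-N^2P.\tag{A.4}$$

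On $\mathfrak F_x$,

$$[c_\alpha,B^*B]=f_\alpha B=Nb\,\Phi_\alpha^2.\tag{A.5}$$

Finally, (A.1) gives $\|(B^*/N-b)\varphi\|^2\le\|(B/N-b)\varphi\|^2+\|\varphi\|^2/N$. We also have

$$\Phi^2_\alpha-f_\alpha=b^{-1}f_\alpha(B/N-b),\qquad\Phi^{2*}_\alpha-f^*_\alpha=b^{-1}f^*_\alpha(B^*/N-b)+O(1/N),$$

$$P-b^2=(B^*/N)(B/N-b)+b(B^*/N-b).$$

Therefore

$$\|(\Phi^{2\#}_\alpha-f^\#_\alpha)\varphi\|^2+\|(P-b^2)\varphi\|^2\le C\|(B/N-b)\varphi\|^2+C\|\varphi\|^2/N.\tag{A.6}$$

## Appendix B: The Mean-Field Equations

The level sets of $\epsilon$ have measure zero. On each line parallel to a coordinate axis, $\epsilon-\epsilon_F$ either vanishes identically or has a bounded number of zeros. For smooth $g$, the function $g1_\Omega$ thus has uniformly bounded variation on these lines. Replacing sums by integrals one coordinate at a time gives

$$|\Lambda|^{-1}\sum_{k\in\Omega\cap\Lambda^*}g(k)=\int_\Omega g\,dk+O_g(1/L).\tag{B.1}$$

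**Lemma B.1.** *Equations (1.2) have a unique solution with $V>0$. If $\nu$ is continuous and positive near $\epsilon_n$, then $J\ln Z\to-1/\nu(\epsilon_n)$ as $J\to0$.*

**Proof.** For $V>0$ the second integral in (1.2) decreases strictly from $n+q$ to $-(n+q)$ as $\xi$ increases. So the second equation has a unique solution $\xi(V)$, which is smooth. It is the minimizer in

$$\mathcal L(s)=\min_\xi\Big\{\int_\Omega\sqrt{(\epsilon-\xi)^2+4s}\,dk+(q-n)\xi\Big\},\qquad s=V^2.$$

The function $\mathcal L$ is strictly concave, and $\mathcal L'(V^2)=2I(V)$, where $I(V)=\int_\Omega dk/R$ at $\xi=\xi(V)$. Hence $I$ is continuous and strictly decreasing. Also $I(V)\le1/(2V)$.

As $V\to0$ at fixed $\xi$, the second integral in (1.2) tends to $n+q-2|\Omega\cap\{\epsilon<\xi\}|$. By monotonicity, $\xi(V)\to\epsilon_n$. Fatou's lemma gives

$$\liminf_{V\to0}I(V)\ge\int_\Omega\frac{dk}{|\epsilon-\epsilon_n|}.$$

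This integral is infinite. To see this, take a segment joining a point where $\epsilon<\epsilon_n$ to one where $\epsilon>\epsilon_n$. Every small translate of it contains a zero of the Lipschitz function $\epsilon-\epsilon_n$. That zero lies in the open set $\Omega$, because $\epsilon_n<\epsilon_F$. The integral along each translate therefore diverges, and Fubini's theorem applies. It follows that $I(V)=1/J$ has exactly one solution.

As $J\to0$ we have $V\to0$ and $\xi\to\epsilon_n$. Under the hypothesis on $\nu$,

$$\frac1J=\int_{t<\epsilon_F}\frac{\nu(t)\,dt}{\sqrt{(t-\xi)^2+4V^2}}=\big(2\nu(\epsilon_n)+o(1)\big)\ln\frac1V.$$

Since

$$Z=\frac12\Big(1-\frac{\epsilon_F-\xi}{R_F}\Big)=\frac{(1+o(1))V^2}{(\epsilon_F-\epsilon_n)^2},$$

the last assertion follows. $\square$

## References

[1] S. Doniach, The Kondo lattice and weak antiferromagnetism, *Physica B* **91** (1977) 231.

[2] P. Coleman, $1/N$ expansion for the Kondo lattice, *Phys. Rev. B* **28** (1983) 5255.

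[3] N. Read, D. M. Newns and S. Doniach, Stability of the Kondo lattice in the large-$N$ limit, *Phys. Rev. B* **30** (1984) 3841.

[4] A. Auerbach and K. Levin, Kondo bosons and the Kondo lattice: microscopic basis for the heavy Fermi liquid, *Phys. Rev. Lett.* **57** (1986) 877.

[5] A. J. Millis and P. A. Lee, Large-orbital-degeneracy expansion for the lattice Anderson model, *Phys. Rev. B* **35** (1987) 3394.

[6] P. Coleman, *Introduction to Many-Body Physics*, Cambridge University Press, 2015.

[7] I. Affleck and J. B. Marston, Large-$n$ limit of the Heisenberg–Hubbard model: implications for high-$T_c$ superconductors, *Phys. Rev. B* **37** (1988) 3774.

[8] J.-X. Zhu, I. Martin and A. R. Bishop, Kondo stripes in an Anderson–Heisenberg model of heavy fermion systems, arXiv:0804.3395.

[9] P. M. Cônsoli, M. Vojta and O. Erten, Heavy-fermion hybridization waves from Dirac spinons near a Kondo-breakdown quantum phase transition, arXiv:2610.07146.

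[10] D. Lozano-Gómez and M. Vojta, Ferrimagnetism from Kondo hybridization waves in the absence of geometric frustration, arXiv:2612.00143.

[11] W. Montfrooij, Breakdown of the periodic potential ansatz in correlated electron systems, arXiv:2603.24347.

[12] M. Raczkowski and F. F. Assaad, Phase diagram and dynamics of the $SU(N)$ symmetric Kondo lattice model, arXiv:1910.07540.

[13] H. Tsunetsugu, M. Sigrist and K. Ueda, The ground-state phase diagram of the one-dimensional Kondo lattice model, *Rev. Mod. Phys.* **69** (1997) 809.

[14] K. Tamura and H. Katsura, Flat-band ferromagnetism in the $SU(N)$ Hubbard and Kondo lattice models, arXiv:2303.15820.

[15] M. Yamanaka, M. Oshikawa and I. Affleck, Nonperturbative approach to Luttinger's theorem in one dimension, *Phys. Rev. Lett.* **79** (1997) 1110.

[16] M. Oshikawa, Topological approach to Luttinger's theorem and the Fermi surface of a Kondo lattice, *Phys. Rev. Lett.* **84** (2000) 3370.

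[17] N. N. Bogolyubov (Jr.), J. G. Brankov, V. A. Zagrebnov, A. M. Kurbatov and N. S. Tonchev, Some classes of exactly soluble models of problems in quantum statistical mechanics: the method of the approximating Hamiltonian, *Russian Math. Surveys* **39**:6 (1984) 1.

[18] T. Barthel and R. Hübener, Solving condensed-matter ground-state problems by semidefinite relaxations, *Phys. Rev. Lett.* **108** (2012) 200404.

[19] M. B. Hastings, Perturbation theory and the sum of squares, arXiv:2205.12325.

[20] T. Koma and H. Tasaki, Symmetry breaking and finite-size effects in quantum many-body systems, *J. Stat. Phys.* **76** (1994) 745.
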